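\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Non-iterative sequential schemes of arbitrary order for Biot's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-iterative sequential methods advance Biot's equations by solving one flow problem and one mechanics problem per time step. Hu, Gaspar and Rodrigo proved that one such method, the explicit fixed-stress split, converges with order one in time for inf-sup stable finite elements. The convergence results available for non-iterative methods of higher order restrict the material parameters. In this work we construct, for every $r\ge1$, a method of order $r$ with the same two solves per step, and we prove its convergence with no restriction on the time step, the coupling strength or the Lam\'e parameters. The explicit fixed-stress split is a first-order member of the family. For inf-sup stable pairs and for stabilized piecewise linear elements, the error is bounded by truncation and projection errors with constants independent of the physical parameters. If the storage coefficient is positive, no inf-sup condition is needed. The leading time error is of size $(\sqrt\kappa\,\tau)^r$, where $\kappa$ bounds the ratio between the stabilized and the true storage operators. A lower bound shows that no linear non-iterative sequential scheme can improve this dependence on $\kappa$.
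\end{abstract}

\section{Introduction}\label{sec:intro}

When a saturated porous solid is loaded, its deformation drives the pore fluid, and the fluid pressure acts back on the solid. Biot's theory \cite{Biot} is the standard description of this interaction in subsurface engineering and in the mechanics of soft tissue. For a homogeneous isotropic medium in the quasi-static regime, the displacement $\bm u$ and the pressure $p$ satisfy
\begin{align}
-\ddiv\big(2\mu\,\varepsilon(\bm u)+\lambda(\ddiv\bm u)I\big)+\alpha\nabla p&=\bm f,\label{biot1}\\
\frac1\beta\,\partial_tp+\alpha\ddiv\partial_t\bm u-\ddiv(K\nabla p)&=g\label{biot2}
\end{align}
in $\Omega\times(0,T]$, with $\Omega\subset\mathbb R^d$, $d\le3$. Here $\varepsilon(\bm u)$ is the symmetric gradient, $\mu>0$ and $\lambda\ge0$ are the Lam\'e parameters, $\alpha>0$ is the Biot coefficient, and $K>0$ is the hydraulic conductivity. The storage coefficient $1/\beta\ge0$ is allowed to vanish.

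Time-stepping methods for this system fall into three groups. Monolithic methods compute both unknowns at once. They reach high order without conditions on the parameters (see, e.g., \cite{ACY}), but each step requires a coupled solve. Iterative coupling methods, such as the fixed-stress iteration \cite{KTJ,MW}, alternate between flow and mechanics until a tolerance is met. Versions of higher order are analyzed in \cite{AMjU24,AMjU26}, and schemes with a prescribed number of inner iterations, which depends on the coupling strength, in \cite{AD24,AD25}.

The third group consists of non-iterative methods. Semi-explicit schemes of orders one and two were analyzed by Altmann, Maier and Unger \cite{AMU21,AMU24}, and higher-order multistep and Runge--Kutta versions by Altmann, Mujahid and Unger \cite{AMjU25,AMjU26}. Akrivis, Chen and Yu \cite{ACY} treat backward differentiation formulas up to order six. All these results assume weak coupling. For the scheme of order $r$ in \cite{ACY}, the condition is $\alpha^2\beta/(\lambda+\mu)\le1/(2^r-1)$, which excludes small storage coefficients. Zhao, Zhang, Cheng and Sun \cite{ZZCS} recently avoided this assumption at order two by adding a correction step in the total-pressure formulation. Their analysis needs a different material condition, which holds when $\lambda/\mu$ is large enough in terms of an inf-sup constant.

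The work closest to ours is that of Hu, Gaspar and Rodrigo \cite{HGR} on the explicit fixed-stress split. For an inf-sup stable pair of orders $k$ and $\ell$, and a stabilization parameter $L\ge\alpha^2/(\lambda+2\mu/d)$, their main theorem gives the error bound $O(\tau+h^{\min(k,\ell)})$ with no material condition. They prove a similar result for stabilized linear elements.

We extend that theorem from order one to every order $r$, with the same condition on $L$ and the same number of solves per step (Theorem~\ref{thm:main}). The inf-sup condition can be dropped if $1/\beta>0$. To our knowledge, no non-iterative scheme of order two or higher had been shown to converge for all material parameters. We also determine the best possible dependence of the time error on the quality of the stabilization (Theorem~\ref{thm:lower}).

The construction splits the fluid content into two parts, each of which depends on the pressure through a positive semidefinite operator. The two parts are differentiated in time by different formulas of order $r$. The leading coefficients of the formulas are chosen so that the unknown displacement cancels. Their symbols, divided by that of the backward difference, have positive real part, and this yields an energy estimate.

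Several ingredients have precedents. The error decomposition and the use of the pressure increment as test function follow \cite{HGR}. Deriving energy estimates from the positivity of a symbol is the principle of the multiplier technique \cite{NO}, and generating functions are applied to decoupled poroelasticity in \cite{AMjU26}. Multistep methods of arbitrary order that are stable on the negative real axis go back to Cryer \cite{Cryer}. Rosales, Seibold, Shirokoff and Zhou \cite{RSSZ} use a small parameter to trade a larger error constant for unconditional stability of implicit--explicit methods, and our parameter $\sigma$ plays the same role. The square root in the error constant is analogous to the gain from momentum in iterative methods \cite{Polyak}, and the lower bound adapts the polynomial argument known from that setting \cite{NY}.

Section~\ref{sec:2} contains the schemes and the main theorem. Section~\ref{sec:3} carries the result over to the stabilized P1-P1 pair. Section~\ref{sec:4} proves the lower bound, and Section~\ref{sec:5} summarizes the results and their limitations.

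\section{Inf-sup Stable Discretization}\label{sec:2}

Let $\Omega$ be a bounded polyhedral Lipschitz domain. We impose $\bm u=0$ on $\Gamma_u$ and $p=0$ on $\Gamma_p$, two parts of $\partial\Omega$ of positive measure, and homogeneous natural conditions elsewhere. The setting of \cite{HGR} is $\Gamma_u=\Gamma_p=\partial\Omega$. Let $\bm V\subset H^1(\Omega)^d$ and $Q\subset H^1(\Omega)$ be the corresponding spaces. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and set
\[
a(\bm u,\bm v)=2\mu(\varepsilon(\bm u),\varepsilon(\bm v))+\lambda(\ddiv\bm u,\ddiv\bm v),\qquad b(p,q)=K(\nabla p,\nabla q),
\]
with associated norms $\|\cdot\|_A$ and $\|\cdot\|_B$. For data that are continuous in time, the weak form of \eqref{biot1}--\eqref{biot2} is
\begin{align}
a(\bm u,\bm v)-\alpha(p,\ddiv\bm v)&=(\bm f,\bm v)&&\forall\,\bm v\in\bm V,\label{var1}\\
\frac1\beta(\partial_tp,q)+\alpha(\ddiv\partial_t\bm u,q)+b(p,q)&=(g,q)&&\forall\,q\in Q.\label{var2}
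\end{align}

Let $\Pi$ be the identity on $L^2(\Omega)$. If $\Gamma_u=\partial\Omega$, we also allow $\Pi$ to be the projection that subtracts the mean value. In both cases $(\ddiv\bm v,q)=(\ddiv\bm v,\Pi q)$ for $\bm v\in\bm V$. Since $\|\bm v\|_A^2\ge(\lambda+2\mu/d)\|\ddiv\bm v\|^2$, it follows that
\begin{equation}\label{cont}
\alpha|(\ddiv\bm v,q)|\le\sqrt\gamma\,\|\bm v\|_A\|\Pi q\|,\qquad\gamma:=\frac{\alpha^2}{\lambda+2\mu/d}.
\end{equation}
Let $\bm V_h\times Q_h\subset\bm V\times Q$ be a finite element pair, and let $\eta\ge0$ satisfy
\begin{equation}\label{infsup}
\sup_{\bm v_h\in\bm V_h}\frac{(\ddiv\bm v_h,q_h)}{\|\bm v_h\|_A}\ge\frac{\eta}{\sqrt{\lambda+2\mu/d}}\,\|\Pi q_h\|\qquad\forall\,q_h\in Q_h.
\end{equation}
We assume only that $\eta>0$ \emph{or} $1/\beta>0$. Thus every conforming pair is admissible when the storage coefficient is positive. We fix $L=\omega\gamma$ with $\omega\ge1$, and a number
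\begin{equation}\label{kappa}
\kappa\ge\max\Big\{2,\ \frac{1/\beta+L}{1/\beta+\eta^2\gamma}\Big\}.
\end{equation}
Admissible choices are $\kappa=\max\{2,\omega/\eta^2\}$ if $\eta>0$, and $\kappa=\max\{2,1+\beta L\}$ if $1/\beta>0$.

\begin{remark}
For Stokes-stable pairs, such as the Taylor--Hood and MINI elements, $\eta>0$ can be taken independent of $h$ and of the physical parameters, because $\|\bm v\|_A^2\le d(\lambda+2\mu/d)\|\nabla\bm v\|^2$. If $\Gamma_u=\partial\Omega$, this requires the mean-free choice of $\Pi$. Indeed, in that case $(\ddiv\bm v_h,q_h)=(\ddiv\bm v_h,q_h-1)$, and $Q_h$ approximates the constant $1$ in $L^2$ as $h\to0$. The choice $\Pi=I$ in \eqref{infsup} is the hypothesis as stated in \cite{HGR}.
\end{remark}

\subsection{Numerical Scheme}

We write the flow equation in the dual space $Q_h'$, and identify $g(t)$ with $(g(t),\cdot)$. For $(\bm v,q)\in\bm V\times Q$, define the fluid content $\xi(\bm v,q)$, the stabilized storage term $Sq$ and the diffusion term $Bq$ in $Q_h'$ by
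\[
\xi(\bm v,q)=\frac1\beta(q,\cdot)+\alpha(\ddiv\bm v,\cdot),\qquad Sq=\frac1\beta(q,\cdot)+L(\Pi q,\Pi\,\cdot),\qquad Bq=b(q,\cdot).
\]
The two parts of the fluid content are
\begin{equation}\label{split}
\xi_0(\bm v,q)=\frac{Sq-\xi(\bm v,q)}{\kappa-1},\qquad\xi_1(\bm v,q)=\frac{\kappa\,\xi(\bm v,q)-Sq}{\kappa-1}.
\end{equation}
They satisfy
\begin{equation}\label{cancel}
\xi_0+\xi_1=\xi,\qquad\kappa\,\xi_0(\bm v,q)+\xi_1(\bm v,q)=Sq.
\end{equation}
The second combination does not involve the displacement.

We next define the two differentiation formulas. Let $\tau=T/N$ and $t_j=j\tau$ for $j\in\mathbb Z$. The symbol $\zeta$ denotes both a complex variable and the backward shift, $(\zeta w)^j=w^{j-1}$. We put $z=1-\zeta$ and $d_t=z/\tau$. A rational function $P(\zeta)=\sum_{m\ge0}c_m\zeta^m$ without poles in $|\zeta|\le1$ acts on sequences by
\[
(Pw)^j=\sum_{m\ge0}c_mw^{j-m}.
\]
The coefficients $c_m$ decay exponentially. Hence this action is defined on sequences of polynomial growth, and products of functions correspond to compositions.

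Fix an order $r\ge1$ and two numbers $\nu_0,\nu_1$ with
\begin{equation}\label{nu}
1\le\nu_1\le\nu_0,\qquad\nu_0\nu_1=\kappa.
\end{equation}
The best error bound will be obtained for $\nu_0=\nu_1=\sqrt\kappa$. Let $\psi_0$ and $\psi_1$ be the Taylor polynomials of degree $r-1$, in the variable $z$ at $z=0$, of the functions
\begin{equation}\label{psi}
\psi(z)=\frac{-\log(1-z)}{z}=\sum_{m\ge0}\frac{z^m}{m+1}\qquad\text{and}\qquad\frac1{\psi(z)}=\int_0^1(1-z)^s\,\mathrm ds,
\end{equation}
respectively. They generate the backward differentiation formula and the Adams--Moulton formula of order $r$. We modify them as follows:
\begin{equation}\label{P}
P_i=W^{r-1}\big(1+(\nu_i-1)z\big)+\big(1-W^{r-1}\big)\psi_i,\qquad i=0,1.
\end{equation}
Here $W^0=1$, and for $r\ge2$
\[
W=\frac{1-\zeta}{1-(1-\sigma)\zeta},\qquad\sigma=\frac1{(r-1)(2\nu_0+2^{r-1}-2)}.
\]
Lemma~\ref{lem:symbol} below shows that $P_1$ has no zeros in $|\zeta|\le1$. With $\xi_i^j=\xi_i(\bm u_h^j,p_h^j)$, the discrete flow equation is
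\begin{equation}\label{scheme}
\big(P_0\,d_t\xi_0+P_1^{-1}d_t\xi_1\big)^j+Bp_h^j=g(t_j),\qquad j=2,\dots,N.
\end{equation}
Expand $P_0=\sum_mc_{0,m}\zeta^m$ and $P_1^{-1}=\sum_mc_{1,m}\zeta^m$. At $\zeta=0$ we have $z=W=1$, so $c_{0,0}=\nu_0=\kappa/\nu_1$ and $c_{1,0}=1/\nu_1$. By \eqref{cancel}, the terms with $m=0$ in \eqref{scheme} add up to $\nu_1^{-1}Sd_tp_h^j$. Therefore $\bm u_h^j$ does not occur in \eqref{scheme}.

As in \cite{HGR}, the first step is monolithic. Let $0<s_1<\dots<s_r=\tau$ be the nodes of the right Radau quadrature rule on $[0,\tau]$, and let $s_0=0$. This rule has positive weights and is exact up to degree $2r-2$ (see \cite[Section IV.5]{HW}). Given $p_h^0\in Q_h$, let $(\bm\pi_u,\pi_p)$ be the polynomial in $t$ of degree at most $r$, with values in $\bm V_h\times Q_h$, such that $\pi_p(0)=p_h^0$ and
\begin{align}
a(\bm\pi_u,\bm v_h)-\alpha(\pi_p,\ddiv\bm v_h)&=(\bm f,\bm v_h)\quad\forall\,\bm v_h\in\bm V_h,&&\text{at }t=s_0,\dots,s_r,\label{start1}\\
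\partial_t\,\xi(\bm\pi_u,\pi_p)+B\pi_p&=g,&&\text{at }t=s_1,\dots,s_r.\label{start2}
\end{align}
This polynomial supplies all the starting values.

\begin{algorithm}[ht]
\caption{Explicit split algorithm of order $r$}\label{alg}
\begin{algorithmic}
\State Solve \eqref{start1}--\eqref{start2} and set $(\bm u_h^j,p_h^j)=(\bm\pi_u(t_j),\pi_p(t_j))$ for $j\le1$.
\For{$j=2,3,\dots,N$}
\State {\bf Step 1 (flow):} Compute $p_h^j\in Q_h$ from
\[
\frac1{\nu_1}\,S\,\frac{p_h^j-p_h^{j-1}}\tau+Bp_h^j=g(t_j)-\sum_{m\ge1}\big(c_{0,m}\,d_t\xi_0^{j-m}+c_{1,m}\,d_t\xi_1^{j-m}\big).
\]
\State {\bf Step 2 (mechanics):} Compute $\bm u_h^j\in\bm V_h$ from
\[
a(\bm u_h^j,\bm v_h)=\alpha(p_h^j,\ddiv\bm v_h)+(\bm f(t_j),\bm v_h)\qquad\forall\,\bm v_h\in\bm V_h.
\]
\EndFor
\end{algorithmic}
\end{algorithm}

The infinite sum is never formed. We have $P_i=\mathsf n_i/\mathsf d$, where $\mathsf d=(1-(1-\sigma)\zeta)^{r-1}$ and $\mathsf n_i$ is a polynomial of degree less than $2r$. The sequences $y_0=P_0d_t\xi_0$ and $y_1=P_1^{-1}d_t\xi_1$ therefore obey the finite recurrences
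\[
\mathsf d\,y_0=\mathsf n_0\,d_t\xi_0,\qquad\mathsf n_1\,y_1=\mathsf d\,d_t\xi_1.
\]
Both formulas are exact on polynomials of degree $r$ by Lemma~\ref{lem:cons}, so $y_i^j=\partial_t\xi_i(\bm\pi_u,\pi_p)(t_j)$ for $j\le1$. Each step thus costs one flow solve, one mechanics solve and $O(r)$ vector updates. The mean-free choice of $\Pi$ changes the flow matrix by a fixed term of rank one.

For $r=1$, $\nu_1=1$ and $\Pi=I$, we have $P_0=\kappa-(\kappa-1)\zeta$ and $P_1=1$. Step 1 then reads
\[
\Big(\frac1\beta+L\Big)(d_tp_h^j,q_h)+b(p_h^j,q_h)=(g(t_j),q_h)+L(d_tp_h^{j-1},q_h)-\alpha(\ddiv d_t\bm u_h^{j-1},q_h),
\]
and \eqref{start1}--\eqref{start2} is a backward Euler step. This is the explicit fixed-stress split of \cite{HGR}. For $r=2$ we have $\sigma=1/(2\nu_0)$ and
\[
P_0=1+(\nu_0-1)z-\big(\nu_0-\tfrac32\big)\sigma\zeta W,\qquad P_1=1+(\nu_1-1)z-\big(\nu_1-\tfrac12\big)\sigma\zeta W.
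\]

\subsection{Convergence Analysis}\label{sec:analysis}

Throughout, $C$ denotes a constant that depends only on $r$, and $C_*$ a constant that depends only on $r$, $\nu_0$ and $\nu_1$. We assume that
\begin{equation}\label{reg}
\bm u\in H^{r+1}(0,T;\bm V),\qquad p\in H^{r+1}(0,T;L^2(\Omega))\cap H^1(0,T;Q).
\end{equation}
The elliptic projection $(\bar{\bm u}_h(t),\bar p_h(t))\in\bm V_h\times Q_h$ is defined by
\[
B\bar p_h=Bp,\qquad a(\bar{\bm u}_h,\bm v_h)-\alpha(\bar p_h,\ddiv\bm v_h)=(\bm f,\bm v_h)\quad\forall\,\bm v_h\in\bm V_h.
\]
We split the errors by means of
\[
\rho_{\bm u}=\bm u-\bar{\bm u}_h,\qquad\rho_p=p-\bar p_h,\qquad\theta_{\bm u}^j=\bm u_h^j-\bar{\bm u}_h(t_j),\qquad\theta_p^j=p_h^j-\bar p_h(t_j).
\]
For $q_h\in Q_h$, let $Uq_h\in\bm V_h$ solve $a(Uq_h,\bm v_h)=\alpha(q_h,\ddiv\bm v_h)$ for all $\bm v_h\in\bm V_h$. Define operators from $Q_h$ to $Q_h'$ by
\begin{equation}\label{M}
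Mq_h=\xi(Uq_h,q_h),\qquad M_iq_h=\xi_i(Uq_h,q_h),\quad i=0,1.
\end{equation}
Thus $M$ is the pressure Schur complement of the storage term. The mechanics equations give
\begin{equation}\label{thetau}
\theta_{\bm u}^j=U\theta_p^j,\qquad j=0,\dots,N.
\end{equation}
We write $\|q_h\|_M^2=\langle Mq_h,q_h\rangle$, and likewise for $S$, $M_0$ and $M_1$. The norms on $Q_h'$ dual to $\|\cdot\|_M$ and $\|\cdot\|_S$ are $\|\cdot\|_{M'}$ and $\|\cdot\|_{S'}$. On the continuous spaces we use
\[
\|q\|_L^2=\frac1\beta\|q\|^2+L\|\Pi q\|^2,\qquad\|(\bm v,q)\|_E^2=\|\bm v\|_A^2+\|q\|_L^2.
\]
These are norms because $Q$ contains no nonzero constant, and $\|\cdot\|_L=\|\cdot\|_S$ on $Q_h$.

The exact solution enters the analysis through the $Q_h'$-valued functions
\begin{equation}\label{phi}
\phi_i=\xi_i(\bm u,p),\qquad\rho_i=\phi_i-\xi_i(\bar{\bm u}_h,\bar p_h),\qquad i=0,1.
\end{equation}
By \eqref{var2} and \eqref{cancel},
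\begin{equation}\label{exact}
\phi_0'+\phi_1'+B\bar p_h=g\qquad\text{on }[0,T].
\end{equation}
The truncation and projection errors are measured by
\[
\mathcal T(t)^2=\int_0^t\Big(\kappa\|\phi_0^{(r+1)}\|_{S'}^2+\|\phi_1^{(r+1)}\|_{M'}^2\Big)\mathrm ds,\qquad
\mathcal R(t)^2=\int_0^t\Big(\|\rho_0'\|_{S'}^2+\|\rho_1'\|_{S'}^2\Big)\mathrm ds.
\]

For a sequence $w$ in a Hilbert space $X$, let $\|w\|_{\tau,X}^2=\tau\sum_{j\in\mathbb Z}\|w^j\|_X^2$ and $\hat w(\zeta)=\sum_jw^j\zeta^j$. If $w$ is square summable, then $\widehat{Pw}=P\hat w$, and Parseval's identity reads $\|w\|_{\tau,X}^2=\tau\int_{\mathbb T}\|\hat w\|_X^2$. Here $\int_{\mathbb T}$ is the mean over the unit circle, and symmetric forms are extended to Hermitian forms on the complexified spaces.

The proof of the main theorem rests on five lemmas. The first explains the splitting \eqref{split}.

\begin{lemma}\label{lem:split}
The operators $M$ and $S$ are symmetric and positive definite, and
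\begin{equation}\label{spectral}
\kappa^{-1}\|q_h\|_S^2\le\|q_h\|_M^2\le\|q_h\|_S^2\qquad\forall\,q_h\in Q_h.
\end{equation}
Consequently, $M_0$ and $M_1$ are symmetric and positive semidefinite, and
\begin{equation}\label{conseq}
M_0+M_1=M,\qquad\kappa M_0+M_1=S,\qquad\|\cdot\|_{S'}\le\|\cdot\|_{M'}\le\sqrt\kappa\,\|\cdot\|_{S'}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle Mp_h,q_h\rangle=\frac1\beta(p_h,q_h)+a(Up_h,Uq_h)$ and
\[
\|Uq_h\|_A=\sup_{\bm v_h\in\bm V_h}\frac{\alpha(\ddiv\bm v_h,q_h)}{\|\bm v_h\|_A}.
\]
By \eqref{cont} and \eqref{infsup}, $\eta^2\gamma\|\Pi q_h\|^2\le\|Uq_h\|_A^2\le L\|\Pi q_h\|^2$. Together with $\|q_h\|^2=\|\Pi q_h\|^2+\|q_h-\Pi q_h\|^2$ and \eqref{kappa}, this gives \eqref{spectral}. The other claims follow from \eqref{spectral} and the identities $M_0=(S-M)/(\kappa-1)$ and $M_1=(\kappa M-S)/(\kappa-1)$.
\end{proof}

\begin{lemma}\label{lem:symbol}
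For $i=0,1$ and $|\zeta|\le1$,
\begin{equation}\label{positive}
\Real P_i\ge\tfrac12,\qquad|P_i|\le\tfrac32+(\nu_i-1)|z|\le2\nu_i.
\end{equation}
Moreover, $P_i=\psi_i+z^rR_i$, where $R_i$ is rational and $|R_i|\le C\nu_0^r$ for $|\zeta|\le1$.
\end{lemma}

\begin{proof}
On the closed unit disc, $\Real z\ge0$ and $|z|\le2$. This settles the case $r=1$, where $P_i=1+(\nu_i-1)z$ and $R_i=\nu_i-1$.

Let $r\ge2$. For $m\ge1$ and $0\le s\le1$ we have $|\binom sm|\le s$. Hence, by \eqref{psi}, the coefficients of $z^m$, $m\ge1$, in $\psi_0$ and $\psi_1$ have modulus at most $1/2$. The polynomial $\Delta_i=1+(\nu_i-1)z-\psi_i$ therefore satisfies
\[
|\Delta_i|\le\Lambda|z|,\qquad\Lambda:=\nu_0-1+\tfrac12(2^{r-1}-1).
\]
Note that $(r-1)\sigma=1/(2\Lambda+1)$.

For $\zeta\ne1$ we have $1/W=1+\sigma\zeta/(1-\zeta)$ and $\Real\big(\zeta/(1-\zeta)\big)\ge-1/2$. Thus $|W|\le(1-\sigma/2)^{-1}$. The identity $z(1-W)=\sigma\zeta W$ and Bernoulli's inequality give
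\[
|z(1-W^{r-1})|=\Big|\sigma\zeta\sum_{m=1}^{r-1}W^m\Big|\le\frac{(r-1)\sigma}{1-(r-1)\sigma/2}=\frac1{2\Lambda+1/2}.
\]
It follows that
\[
|P_i-1-(\nu_i-1)z|=|(1-W^{r-1})\Delta_i|\le\frac{\Lambda}{2\Lambda+1/2}\le\frac12,
\]
which implies \eqref{positive}.

Finally, $P_i-\psi_i=W^{r-1}\Delta_i$, so $R_i=(1-(1-\sigma)\zeta)^{1-r}\Delta_i/z$. Since $|1-(1-\sigma)\zeta|\ge\sigma$, we obtain $|R_i|\le\sigma^{1-r}\Lambda\le C\nu_0^r$.
\end{proof}

In the next lemma, a function of time is identified with the sequence of its values at the points $t_j$.

\begin{lemma}\label{lem:cons}
Let $X$ be a Hilbert space, and let $\phi\in H^{r+1}_{\rm loc}(\mathbb R;X)$ be such that $\phi^{(r+1)}$ has compact support. Then
\[
\|\phi'-P_0d_t\phi\|_{\tau,X}+\|P_1\phi'-d_t\phi\|_{\tau,X}\le C(\nu_0\tau)^r\|\phi^{(r+1)}\|_{L^2(\mathbb R;X)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symbol},
\begin{equation}\label{four}
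\begin{aligned}
\phi'-P_0d_t\phi&=(\phi'-\psi_0d_t\phi)-R_0\,(z^rd_t\phi),\\
P_1\phi'-d_t\phi&=(\psi_1\phi'-d_t\phi)+R_1\,(z^r\phi').
\end{aligned}
\end{equation}
On polynomials of degree at most $r$, the operator $z$ is nilpotent and $\tau\partial_t=-\log(1-z)$. For such a polynomial, $\phi'=\psi(z)d_t\phi$, and $z^r$ annihilates both $\phi'$ and $d_t\phi$. So the four sequences in parentheses in \eqref{four} vanish on these polynomials.

For general $\phi$, the $j$th entry of each of the four sequences is a linear combination of $\tau^{-1}\phi(t_m)$ and $\phi'(t_m)$, $j-r-1\le m\le j$, with coefficients depending only on $r$. Subtracting from $\phi$ its Taylor polynomial of degree $r$ at $t_j$, we bound this entry by
\[
C\tau^{r-1/2}\|\phi^{(r+1)}\|_{L^2(t_{j-r-1},t_j;X)}.
\]
Hence each of the four sequences has norm at most $C\tau^r\|\phi^{(r+1)}\|_{L^2(\mathbb R;X)}$. Parseval's identity and the bound on $R_i$ complete the proof.
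\end{proof}

The following lemma is the unconditional stability estimate. It does not require $M$, $S$ and $B$ to have common eigenvectors.

\begin{lemma}\label{lem:stab}
Let $n\ge2$ and $\theta^1,\dots,\theta^n\in Q_h$. Set $v^j=d_t\theta^j$ for $2\le j\le n$, and $v^j=0$ otherwise. Suppose that
\begin{equation}\label{perturbed}
\big(P_0M_0v+P_1^{-1}M_1v\big)^j+B\theta^j=\big(F_0+P_1^{-1}F_1\big)^j,\qquad2\le j\le n,
\end{equation}
where $F_0$ and $F_1$ are square summable sequences in $Q_h'$. Then
\[
\|\theta^n\|_B+\frac{\|\theta^n-\theta^1\|_M}{\sqrt{t_n+\nu_1\tau}}\le C\Big(\|\theta^1\|_B+\sqrt\kappa\,\|F_0\|_{\tau,S'}+\|F_1\|_{\tau,M'}\Big).
\]
\end{lemma}

\begin{proof}
Since $v$ vanishes outside $\{2,\dots,n\}$, Parseval's identity gives
\[
\mathcal D:=\tau\sum_{j=2}^n\big\langle(P_0M_0v+P_1^{-1}M_1v)^j,v^j\big\rangle
=\tau\int_{\mathbb T}\Big(\Real P_0\,\|\hat v\|_{M_0}^2+\frac{\Real P_1}{|P_1|^2}\,\|\hat v\|_{M_1}^2\Big).
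\]
By \eqref{positive} and \eqref{nu}, $\Real P_i\ge1/2$ and $1/4\le|P_1|^2\le4\kappa$. Using first $S=\kappa M_0+M_1$ and then $M=M_0+M_1$, we obtain the two lower bounds
\[
\mathcal D\ge\frac{\tau}{8\kappa}\int_{\mathbb T}\|\hat v\|_S^2,\qquad\mathcal D\ge\frac\tau8\int_{\mathbb T}\frac{\|\hat v\|_M^2}{|P_1|^2}.
\]
For any square summable sequences $G_0$ and $G_1$ in $Q_h'$, Parseval's identity and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{pairing}
\Big|\tau\sum_{j=2}^n\big\langle(G_0+P_1^{-1}G_1)^j,v^j\big\rangle\Big|\le\sqrt{8\mathcal D}\,\Big(\sqrt\kappa\,\|G_0\|_{\tau,S'}+\|G_1\|_{\tau,M'}\Big).
\end{equation}

Let $Y=\sqrt\kappa\,\|F_0\|_{\tau,S'}+\|F_1\|_{\tau,M'}$. Test \eqref{perturbed} with $\tau v^j=\theta^j-\theta^{j-1}$ and sum over $j$. Since $2b(\theta^j,\theta^j-\theta^{j-1})\ge\|\theta^j\|_B^2-\|\theta^{j-1}\|_B^2$, we get
\[
\mathcal D+\tfrac12\|\theta^n\|_B^2\le\tfrac12\|\theta^1\|_B^2+\sqrt{8\mathcal D}\,Y.
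\]
By Young's inequality,
\begin{equation}\label{energy}
\mathcal D+\|\theta^n\|_B^2\le\|\theta^1\|_B^2+8Y^2.
\end{equation}

It remains to bound $q_h=\theta^n-\theta^1=\tau\sum_jv^j$. Define the scalar sequence
\[
\chi^j=\max\big\{0,\ 1-\operatorname{dist}(j,[2,n])/\nu_1\big\}.
\]
Then $\|\chi\|_{\tau,\mathbb R}^2\le t_n+2\nu_1\tau$. The increments of $\chi$ have modulus at most $1/\nu_1$, and its total variation is $2$, so $\|z\chi\|_{\tau,\mathbb R}^2\le2\tau/\nu_1$. By \eqref{positive},
\[
\|P_1\chi\|_{\tau,\mathbb R}\le\tfrac32\|\chi\|_{\tau,\mathbb R}+\nu_1\|z\chi\|_{\tau,\mathbb R}\le C\sqrt{t_n+\nu_1\tau}.
\]
Taking $G_0=0$ and $G_1=(P_1\chi)Mq_h$ in \eqref{pairing} gives $\|q_h\|_M^2\le C\sqrt{\mathcal D}\,\sqrt{t_n+\nu_1\tau}\,\|q_h\|_M$. Together with \eqref{energy}, this proves the lemma.
\end{proof}

The last lemma concerns the first time level. Let $\phi_i^-$ be the Taylor polynomial of degree $r$ of $\phi_i$ at $t_1$, and put
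\[
e_i=\xi_i(\bm\pi_u,\pi_p)-\phi_i^-,\qquad\mathcal E_0=\|\theta_p^0\|_B+\tau^r\mathcal T(\tau)+\mathcal R(\tau).
\]

\begin{lemma}\label{lem:start}
Problem \eqref{start1}--\eqref{start2} has a unique solution, and
\[
\|\theta_p^1\|_B+\tau^{-1/2}\|\theta_p^1-\theta_p^0\|_M+\sum_{i=0}^1\|e_i'\|_{L^2(0,\tau;M')}\le C_*\mathcal E_0.
\]
\end{lemma}

\begin{proof}
Let $\mathcal I$ denote Lagrange interpolation at $s_0,\dots,s_r$, and let $\vartheta=\pi_p-\mathcal I\bar p_h$. Then $\vartheta(0)=\theta_p^0$ and $\vartheta(\tau)=\theta_p^1$. By \eqref{start1}, the polynomials $\bm\pi_u-\mathcal I\bar{\bm u}_h$ and $U\vartheta$ agree at $r+1$ points, so they are equal. Thus
\begin{equation}\label{xipi}
\xi_i(\bm\pi_u,\pi_p)=M_i\vartheta+\mathcal I\phi_i-\mathcal I\rho_i.
\end{equation}
Subtracting \eqref{exact} from \eqref{start2}, we find
\begin{equation}\label{colloc}
M\vartheta'+B\vartheta=F:=\sum_{i=0}^1(\phi_i-\mathcal I\phi_i+\mathcal I\rho_i)'\qquad\text{at }s_1,\dots,s_r.
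\end{equation}
On $[0,\tau]$, scaling gives $\max\|(\mathcal Iw)'\|_{M'}\le C\tau^{-1}\max\|w\|_{M'}$ for every continuous $w$. We apply this to $w=\phi_i-\phi_i^-$ and to $w=\rho_i-\rho_i(0)$. With Taylor's formula and \eqref{conseq}, we obtain on $[0,\tau]$
\begin{equation}\label{interp}
\|(\phi_i-\phi_i^-)'\|_{M'}+\|(\phi_i-\mathcal I\phi_i)'\|_{M'}+\|(\mathcal I\rho_i)'\|_{M'}\le C_*\tau^{-1/2}\mathcal E_0.
\end{equation}

Let $\mathcal Q$ denote the Radau rule. It integrates $\|\vartheta'\|_M^2$ exactly. The polynomial $\varphi=b(\vartheta,\vartheta')$ has degree at most $2r-1$, and its coefficient $c$ of $t^{2r-1}$ is nonnegative. The polynomial $\varphi+c(\tau-t)\prod_{m=1}^{r-1}(t-s_m)^2$ has degree at most $2r-2$, agrees with $\varphi$ at the nodes, and is at least $\varphi$ on $[0,\tau]$. Hence
\[
\mathcal Q[\varphi]\ge\int_0^\tau\varphi\,\mathrm dt=\tfrac12\|\theta_p^1\|_B^2-\tfrac12\|\theta_p^0\|_B^2.
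\]
Testing \eqref{colloc} with $\vartheta'$, applying $\mathcal Q$, and using Young's inequality and \eqref{interp}, we get
\begin{equation}\label{startenergy}
\int_0^\tau\|\vartheta'\|_M^2\,\mathrm dt+\|\theta_p^1\|_B^2\le\|\theta_p^0\|_B^2+\tau\max_{[0,\tau]}\|F\|_{M'}^2\le C_*\mathcal E_0^2.
\end{equation}
For zero data this argument shows that the solution vanishes. The linear system is square, so it is uniquely solvable.

The first two terms in the lemma are bounded by \eqref{startenergy}. Since $0\le M_i\le M$, we have $\|M_i\vartheta'\|_{M'}\le\|\vartheta'\|_M$. The bound on $e_i'$ then follows from \eqref{xipi}, \eqref{interp} and \eqref{startenergy}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $r\ge1$ and $L=\omega\alpha^2/(\lambda+2\mu/d)$ with $\omega\ge1$. Assume that $\eta>0$ or $1/\beta>0$, and choose $\kappa$, $\nu_0$, $\nu_1$ as in \eqref{kappa} and \eqref{nu}. Let $(\bm u,p)$ solve \eqref{var1}--\eqref{var2} and satisfy \eqref{reg}, and let $(\bm u_h^n,p_h^n)$ be given by Algorithm~\ref{alg}. Then, for every $\tau=T/N$ and $1\le n\le N$,
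\begin{equation}\label{sharp}
\|\theta_p^n\|_B+\frac{\|\theta_p^n-\theta_p^0\|_M}{\sqrt{t_n+\nu_1\tau}}
\le C(\nu_0\tau)^r\,\mathcal T(t_n)+C_*\Big(\|\theta_p^0\|_B+\tau^r\mathcal T(\tau)+\mathcal R(t_n)\Big).
\end{equation}
In particular, with
\[
\mathcal E_n=\|\theta_p^0\|_B+\tau^r\Big(\int_0^{t_n}\|\partial_t^{r+1}(\bm u,p)\|_E^2\,\mathrm ds\Big)^{1/2}+\Big(\int_0^{t_n}\|\partial_t(\rho_{\bm u},\rho_p)\|_E^2\,\mathrm ds\Big)^{1/2},
\]
the errors satisfy
\begin{align}
\|p(t_n)-p_h^n\|_B&\le\|\rho_p(t_n)\|_B+C_*\mathcal E_n,\label{errB}\\
\|(\bm u(t_n)-\bm u_h^n,\,p(t_n)-p_h^n)\|_E&\le\|(\rho_{\bm u},\rho_p)(t_n)\|_E+C_*\big(\|\theta_p^0\|_M+\sqrt{t_n}\,\mathcal E_n\big).\label{errE}
\end{align}
The constant $C$ depends only on $r$, and $C_*$ depends only on $r$, $\nu_0$ and $\nu_1$.
\end{thm}

\begin{proof}
For $n=1$, estimate \eqref{sharp} follows from Lemma~\ref{lem:start}, so let $n\ge2$. Let $\tilde\phi_i$ equal $\phi_i$ on $[t_1,t_n]$, and extend it to $\mathbb R$ by the Taylor polynomials of degree $r$ at $t_1$ and $t_n$. Then $\tilde\phi_i\in H^{r+1}_{\rm loc}$, and $\tilde\phi_i^{(r+1)}$ vanishes outside $[t_1,t_n]$.

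We first derive the error equation. By \eqref{M}, \eqref{thetau} and \eqref{phi},
\[
\xi_i^j-\tilde\phi_i(t_j)=M_i\theta_p^j-\rho_i(t_j)\quad(1\le j\le n),\qquad\xi_i^j-\tilde\phi_i(t_j)=e_i(t_j)\quad(j\le1).
\]
Let $v^j=d_t\theta_p^j$ for $2\le j\le n$, and $v^j=0$ otherwise. Then, for all $j\le n$,
\[
d_t(\xi_i-\tilde\phi_i)^j=M_iv^j+w_i^j,\qquad
w_i^j:=\begin{cases}d_te_i(t_j),&j\le1,\\-d_t\rho_i(t_j),&2\le j\le n.\end{cases}
\]
Subtracting \eqref{exact} from \eqref{scheme} shows that $\theta_p$ satisfies \eqref{perturbed} with
\[
F_0=\tilde\phi_0'-P_0d_t\tilde\phi_0-G,\qquad F_1=P_1\tilde\phi_1'-d_t\tilde\phi_1.
\]
Here $G^j=(P_0w_0+P_1^{-1}w_1)^j$ for $2\le j\le n$, and $G^j=0$ otherwise. Lemma~\ref{lem:cons}, applied in the norms $\|\cdot\|_{S'}$ and $\|\cdot\|_{M'}$, gives
\begin{equation}\label{residual}
\sqrt\kappa\,\|F_0\|_{\tau,S'}+\|F_1\|_{\tau,M'}\le C(\nu_0\tau)^r\mathcal T(t_n)+\sqrt\kappa\,\|G\|_{\tau,S'}.
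\end{equation}

We next estimate $G$. The Cauchy--Schwarz inequality gives $\tau\sum_{j=2}^n\|w_i^j\|_{S'}^2\le\mathcal R(t_n)^2$. Since $|P_0|\le2\nu_0$ and $|P_1^{-1}|\le2$, the entries $w_i^j$ with $j\ge2$ contribute at most $C_*\mathcal R(t_n)$ to $\|G\|_{\tau,S'}$.

For $m\le1$, the entry $w_i^m$ is the mean over $[t_{m-1},t_m]$ of $e_i'$, which is a polynomial of degree at most $r-1$. Equivalence of norms on polynomials in $t/\tau$ and Lemma~\ref{lem:start} yield
\[
\|w_i^m\|_{S'}\le C(2-m)^{r-1}\tau^{-1/2}\|e_i'\|_{L^2(0,\tau;S')}\le C_*(2-m)^{r-1}\tau^{-1/2}\mathcal E_0.
\]
The functions $P_0$ and $P_1^{-1}$ are analytic in a neighborhood of the closed unit disc. Hence $|c_{i,m}|\le C_*\varrho^m$ for all $m\ge0$, with some $\varrho\in(0,1)$ that depends only on $r$, $\nu_0$ and $\nu_1$. The contribution of the entries with $m\le1$ to $\|G^j\|_{S'}$ is therefore at most
\[
C_*\tau^{-1/2}\mathcal E_0\sum_{m\le1}\varrho^{\,j-m}(2-m)^{r-1}\le C_*\varrho^{\,j}\tau^{-1/2}\mathcal E_0.
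\]
Summing the squares over $j\ge2$, we conclude that $\|G\|_{\tau,S'}\le C_*(\mathcal E_0+\mathcal R(t_n))$. Now \eqref{sharp} follows from \eqref{residual} and Lemmas~\ref{lem:stab} and~\ref{lem:start}.

Finally, by \eqref{cont} and $\gamma\le L$, both $\|\xi(\bm v,q)\|_{S'}$ and $\|Sq\|_{S'}$ are at most $\|(\bm v,q)\|_E$. Since $\kappa\ge2$, it follows that $\|\xi_0(\bm v,q)\|_{S'}\le2\|(\bm v,q)\|_E$ and $\|\xi_1(\bm v,q)\|_{S'}\le3\|(\bm v,q)\|_E$. As $\rho_i=\xi_i(\rho_{\bm u},\rho_p)$, we obtain
\begin{equation}\label{TR}
\mathcal T(t)\le4\sqrt\kappa\,\|\partial_t^{r+1}(\bm u,p)\|_{L^2(0,t;E)},\qquad\mathcal R(t)\le4\|\partial_t(\rho_{\bm u},\rho_p)\|_{L^2(0,t;E)}.
\end{equation}
So the right-hand side of \eqref{sharp} is at most $C_*\mathcal E_n$. Moreover,
\[
\|\theta_{\bm u}^n\|_A\le\|\theta_p^n\|_M,\qquad\|\theta_p^n\|_L\le\sqrt\kappa\,\|\theta_p^n\|_M,\qquad t_n+\nu_1\tau\le(1+\nu_1)t_n.
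\]
The triangle inequality gives \eqref{errB} and \eqref{errE}.
\end{proof}

\begin{remark}
Suppose, as in \cite{HGR}, that the projections satisfy
\[
\|\rho_{\bm u}\|_A\le ch^{\min(k,\ell+1)}\big(|\bm u|_{k+1}+|p|_{\ell+1}\big),\qquad\|\rho_p\|+h\|\rho_p\|_B\le ch^{\ell+1}|p|_{\ell+1},
\]
and likewise for the first time derivatives. Let $\bm u\in H^1(0,T;H^{k+1})$, $p\in H^1(0,T;H^{\ell+1})$ and $p_h^0=\bar p_h(0)$. Then Theorem~\ref{thm:main} and the Poincar\'e inequality for $\theta_p^n$ give
\begin{align*}
\|\bm u(t_n)-\bm u_h^n\|_A+\|p(t_n)-p_h^n\|&=O\big(\tau^r+h^{\min(k,\ell+1)}\big),\\
\|p(t_n)-p_h^n\|_B&=O\big(\tau^r+h^{\min(k,\ell)}\big).
\end{align*}
The case $r=1$, $\nu_1=1$, $\Pi=I$ of Theorem~\ref{thm:main} recovers \cite[Theorem~1]{HGR} under the same regularity.
\end{remark}

\begin{remark}
For an inf-sup stable pair, take $\kappa=\max\{2,\omega/\eta^2\}$ and $\nu_0=\nu_1=\sqrt\kappa$. Then $P_0$, $P_1$ and $C_*$ are independent of $\lambda$, $\mu$, $\alpha$, $\beta$, $K$, $h$, $\tau$ and $T$. The term $\tau^r\mathcal T(\tau)$ in \eqref{sharp} comes from the first step and is $o(\tau^r)$. The leading time error is thus $C(\sqrt\kappa\,\tau)^r\mathcal T(t_n)$.
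\end{remark}

\begin{remark}
There is no conflict with Dahlquist's second barrier. The proof uses the symmetry of $M$, $S$ and $B$, and it does not require the two formulas to be A-stable.
\end{remark}

\section{P1-P1 Discretization}\label{sec:3}

Let $\bm V_h$ and $Q_h$ now consist of continuous piecewise linear functions on a quasi-uniform simplicial mesh. Theorem~\ref{thm:main} covers this pair when $1/\beta>0$, but the value $\kappa=\max\{2,1+\beta L\}$ grows as the storage coefficient decreases. The mass-lumping stabilization of \cite{Pe} removes this dependence.

Let $(\cdot,\cdot)_0$ be the lumped $L^2$ inner product, and let $(\cdot,\cdot)_Z=(\cdot,\cdot)_0-(\cdot,\cdot)$. We use two known facts \cite{RGHZ,Pe}, which also underlie \cite[Section~3]{HGR}. There are positive constants $\eta$, $\epsilon$, $C_1$ and $C_2$, independent of $h$ and of the physical parameters, such that for all $q_h\in Q_h$
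\begin{gather}
\sup_{\bm v_h\in\bm V_h}\frac{(\ddiv\bm v_h,q_h)}{\|\bm v_h\|_A}\ge\frac{\eta\|\Pi q_h\|-\epsilon h\|\nabla q_h\|}{\sqrt{\lambda+2\mu/d}},\label{weak}\\
C_1\|q_h\|_Z^2\le h^2\|\nabla q_h\|^2\le C_2\|q_h\|_Z^2.\label{Z}
\end{gather}
Here $\Pi$ subtracts the mean value if $\Gamma_u=\partial\Omega$.

\subsection{Numerical Scheme}

For discrete arguments, we add the stabilization to both the fluid content and the storage term:
\begin{equation}\label{modified}
\xi^Z(\bm v_h,q_h)=\xi(\bm v_h,q_h)+L(q_h,\cdot)_Z,\qquad S^Zq_h=Sq_h+L(q_h,\cdot)_Z.
\end{equation}
The splitting \eqref{split} then gives $\xi_0^Z=\xi_0$ and $\xi_1^Z(\bm v_h,q_h)=\xi_1(\bm v_h,q_h)+L(q_h,\cdot)_Z$. The stabilized scheme is Algorithm~\ref{alg}, including its first step, with $\xi^Z$, $\xi_i^Z$ and $S^Z$ in place of $\xi$, $\xi_i$ and $S$. Condition \eqref{kappa} is replaced by
\begin{equation}\label{kappaZ}
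\kappa\ge\max\Big\{2,\ 1+\frac{\omega+\epsilon^2C_2}{\eta^2}\Big\},
\end{equation}
which involves no physical parameter. Setting $r=1$, $\nu_1=1$ and $\Pi=I$ gives the P1-P1 algorithm of \cite{HGR}.

\subsection{Convergence Analysis}

Let $M^Zq_h=\xi^Z(Uq_h,q_h)$. We first prove the counterpart of Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:Z}
If $L=\omega\gamma$ with $\omega\ge1$ and $\kappa$ satisfies \eqref{kappaZ}, then Lemma~\ref{lem:split} holds for $M^Z$ and $S^Z$.
\end{lemma}

\begin{proof}
Both operators are symmetric, and
\begin{align*}
\|q_h\|_{M^Z}^2&=\tfrac1\beta\|q_h\|^2+L\|q_h\|_Z^2+\|Uq_h\|_A^2,\\
\|q_h\|_{S^Z}^2&=\tfrac1\beta\|q_h\|^2+L\|q_h\|_Z^2+L\|\Pi q_h\|^2.
\end{align*}
So $M^Z\le S^Z$ by \eqref{cont}. From \eqref{weak}, \eqref{Z} and the Cauchy--Schwarz inequality,
\[
\eta\sqrt\gamma\,\|\Pi q_h\|\le\|Uq_h\|_A+\epsilon\sqrt{C_2\gamma}\,\|q_h\|_Z\le\Big(1+\frac{\epsilon^2C_2}{\omega}\Big)^{1/2}\|q_h\|_{M^Z}.
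\]
Hence $L\|\Pi q_h\|^2\le\eta^{-2}(\omega+\epsilon^2C_2)\|q_h\|_{M^Z}^2$, and $S^Z\le\kappa M^Z$. The remaining claims follow as before.
\end{proof}

\begin{thm}\label{thm:P1}
Let $r\ge1$ and $L=\omega\gamma$ with $\omega\ge1$, and choose $\kappa$, $\nu_0$, $\nu_1$ as in \eqref{kappaZ} and \eqref{nu}. If \eqref{reg} holds, then the stabilized P1-P1 scheme satisfies \eqref{errB} and \eqref{errE} for every $\tau=T/N$, with $M$ replaced by $M^Z$ and $\mathcal E_n$ replaced by
\[
\mathcal E_n+h\Big(\frac L{C_1}\int_0^{t_n}\|\nabla\partial_tp\|^2\,\mathrm ds\Big)^{1/2}.
\]
In particular, if $\bm u$ and $p$ belong to $H^1(0,T;H^2)$ and $p_h^0=\bar p_h(0)$, then
\[
\|\bm u(t_n)-\bm u_h^n\|_A+\|p(t_n)-p_h^n\|_B+\|p(t_n)-p_h^n\|=O(\tau^r+h).
\]
\end{thm}

\begin{proof}
Keep $\phi_i=\xi_i(\bm u,p)$, so that \eqref{exact} remains true, and define $\rho_i=\phi_i-\xi_i^Z(\bar{\bm u}_h,\bar p_h)$. The proof of \eqref{sharp} uses the spatial discretization only through the mechanics equations, relations \eqref{M}--\eqref{exact} and Lemma~\ref{lem:split}. By Lemma~\ref{lem:Z}, it therefore applies with the norms of $M^Z$ and $S^Z$.

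We now have
\[
\rho_0=\xi_0(\rho_{\bm u},\rho_p),\qquad\rho_1=\xi_1(\rho_{\bm u},\rho_p)-L(\bar p_h,\cdot)_Z.
\]
Since $S^Z\ge S$, the norm dual to $\|\cdot\|_{S^Z}$ is at most $\|\cdot\|_{S'}$. So \eqref{TR} still holds, apart from the last term in $\rho_1$. By \eqref{Z} and the stability of the Ritz projection, this term satisfies
\[
\|L(\partial_t\bar p_h,\cdot)_Z\|_{(S^Z)'}\le\sqrt L\,\|\partial_t\bar p_h\|_Z\le h\sqrt{L/C_1}\,\|\nabla\partial_tp\|.
\]
The argument ends as in Theorem~\ref{thm:main}. The stated rate follows from the first-order energy-norm estimates for the projections and the Poincar\'e inequality.
\end{proof}

\section{Optimality on a Model Problem}\label{sec:4}

With $\nu_0=\nu_1=\sqrt\kappa$, the leading term in \eqref{sharp} contains the factor $\kappa^{r/2}$. We show that this factor cannot be avoided. Consider the scalar Biot system
\begin{equation}\label{model}
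u-\sqrt m\,p=0,\qquad\sqrt m\,u'+Kp=g,\qquad p(0)=0,\qquad m\in[1/\kappa,1].
\end{equation}
Here $\xi=\sqrt m\,u$, $M=m$, $S=1$ and $B=K$. The number $m$ represents an eigenvalue of $S^{-1}M$, which a sequential method sees only through its mechanics solves. The conclusions of Lemma~\ref{lem:split} hold for \eqref{model}, and there is no projection error. If $g$ vanishes on $[0,\tau]$ and $p^0=0$, the proof of \eqref{sharp} therefore gives, for Algorithm~\ref{alg} with $\nu_0=\nu_1=\sqrt\kappa$,
\begin{equation}\label{upper}
\|p(T)-p^N\|_B\le C(\sqrt\kappa\,\tau)^r\,\mathcal T(T)\qquad\text{for all }K>0\text{ and }m\in[1/\kappa,1].
\end{equation}

By a \emph{linear non-iterative sequential scheme} for \eqref{model} we mean a recursion
\begin{equation}\label{general}
p^n=\mathcal L_n(g)+\sum_{j=0}^{n-1}\big(a_{nj}\,p^j+b_{nj}\,\xi^j\big),\qquad\xi^n=mp^n,\qquad n>n_0,
\end{equation}
where $\mathcal L_n$ is a linear functional of $g|_{[0,t_n]}$. The functionals and coefficients may depend in any way on $n$, $\tau$, $K$ and $\kappa$, but not on $m$. The values up to level $n_0$ may come from any method that returns zero when $g$ vanishes on $[0,t_{n_0}]$. This class allows unlimited memory and any number of flow solves, with one mechanics solve per step. For data that vanish on $[0,\tau]$, Algorithm~\ref{alg} has this form with $n_0=1$.

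\begin{thm}\label{thm:lower}
Let $r\ge1$, $\kappa\ge6$, $J=\lceil\sqrt\kappa/24\rceil$, $N\ge n_0+J$ and $K=1/(\kappa J\tau)$. For every scheme of the form \eqref{general} there are $m\in[1/\kappa,1]$ and a source $g$, vanishing on $[0,t_{N-J}]$, such that the solution of \eqref{model} is nonzero, belongs to $H^{r+1}(0,T)$, and satisfies
\[
\|p(T)-p^N\|_B\ge\frac{(\sqrt\kappa\,\tau)^r}{24^{r+1}(r+2)!}\,\mathcal T(T).
\]
\end{thm}

\begin{proof}
Put $y=\kappa m\in[1,\kappa]$ and $s=(t-t_{N-J})/(J\tau)$, and take $g=K\max\{s,0\}^{r+1}$. Since $m/(J\tau)=Ky$, system \eqref{model} becomes $y\,\partial_sp+p=\max\{s,0\}^{r+1}$. Its solution vanishes for $s\le0$, and
\[
p=\frac1y\int_0^se^{-x/y}(s-x)^{r+1}\,\mathrm dx\qquad\text{for }0\le s\le1.
\]
In particular, $p\in H^{r+1}(0,T)$ and $|\partial_s^{r+1}p|\le(r+1)!/y$.

We have $\phi_i=M_ip$, with $0\le\kappa M_0\le1$ and $0\le M_1\le m$. Thus $\kappa M_0^2+M_1^2/m\le M_0+M_1=m$, and
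\begin{equation}\label{Tbound}
\mathcal T(T)\le\sqrt m\,\|\partial_t^{r+1}p\|_{L^2(0,T)}\le\sqrt{Ky}\,(J\tau)^{-r}\,\frac{(r+1)!}y\le\sqrt K\,(J\tau)^{-r}(r+1)!.
\end{equation}

Write $p(T)=\Phi(y)$ and $\delta=1/(r+2)$. The formula for $p$ shows that $\delta/(3y)\le\Phi(y)\le\delta/y$. Hence $0<\Phi\le\delta$ on $[1,\kappa]$, and $\Phi(1)-\Phi(6)\ge\delta/6$.

The source $g$ does not depend on $m$, and $p^n=\xi^n=0$ for $n\le N-J$. Each later step of \eqref{general} raises the degree in $m$ by at most one, and $p^{N-J+1}$ is independent of $m$. So $p^N=\Psi(y)$ for a polynomial $\Psi$ of degree at most $J-1$.

Suppose that $|\Psi-\Phi|<\delta/24$ on $[1,\kappa]$. Then $|\Psi|\le2\delta$ there, and $\Psi(1)-\Psi(6)>\delta/12$. By the mean value theorem, $|\Psi'|>\delta/60$ at some point of $[1,6]$. On the other hand, Markov's inequality \cite[Chapter~4]{DL} states that a polynomial $\Psi$ of degree at most $D$ on an interval of length $l$ satisfies $\max|\Psi'|\le2D^2l^{-1}\max|\Psi|$. Since $(J-1)^2<\kappa/576$ and $\kappa-1\ge\kappa/2$, it gives
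\[
\max_{[1,\kappa]}|\Psi'|\le\frac{4\delta(J-1)^2}{\kappa-1}\le\frac\delta{72},
\]
a contradiction.

Hence $\|p(T)-p^N\|_B\ge\sqrt K\,\delta/24$ for some $m\in[1/\kappa,1]$. The theorem follows from \eqref{Tbound} and $J\ge\sqrt\kappa/24$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lower} matches \eqref{upper} up to a factor that depends only on $r$. It concerns estimates that, like \eqref{sharp}, hold uniformly in $K$ and $\tau$. In particular, no scheme of the form \eqref{general} satisfies such an estimate with a constant that stays bounded as $\kappa\to\infty$.
\end{remark}

\section{Conclusions}\label{sec:5}

After one monolithic starting step, a single flow solve and a single mechanics solve per time step suffice to approximate Biot's model to any order in time. No condition on the time step, the coupling strength or the Lam\'e parameters is required. The result holds with parameter-independent constants for inf-sup stable pairs and for stabilized linear elements, and it holds for every conforming pair when the storage coefficient is positive. The leading time error is of size $(\sqrt\kappa\,\tau)^r$, and this dependence on $\kappa$ is optimal among linear non-iterative sequential schemes.

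The analysis assumes uniform time steps and solutions that are smooth in time, and the coefficients of the schemes use a number $\kappa$ satisfying \eqref{kappa} or \eqref{kappaZ}. The constants grow quickly with $r$, and we have not tried to minimize this growth. This work contains no numerical experiments, so the orders that are most efficient in practice remain to be determined.

\end{document}
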